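\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spreading profile with delay and free boundaries]
{A short proof of the spreading profile for the delayed Fisher-KPP equation with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Fang proved that spreading solutions of a delayed Fisher-KPP equation with Stefan boundaries converge to a unique semi-wave, whose speed decreases with the delay. We give a short self-contained proof. The semi-wave is found by shooting. One rigidity statement yields its uniqueness, the effect of the delay, and convergence along a sequence of times. One compactly supported subsolution then gives full convergence. The proof needs neither the characteristic equation nor the nondegeneracy of the positive equilibrium.
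\end{abstract}

\maketitle

\section{Introduction}

Since the work of Fisher \cite{Fisher} and of Kolmogorov, Petrovski and Piskunov \cite{KPP}, invasions in reaction-diffusion models have been described by traveling waves. Schaaf \cite{Sc} extended the theory to equations with time delay. Du and Lin \cite{DuLin} let the edge of the habitat move by a Stefan condition, in which case the speed is selected by a wave on a half line, called a semi-wave. For that model, Du, Matsuzawa and Zhou \cite{DMZ,DMZ2} proved convergence to the semi-wave.

Sun and Fang \cite{SF} combined delay and free boundaries in the problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}-du+f(u(t-\tau,x)), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\ \ g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\ \ h'(t)=-\mu u_x(t,h(t)), & t>0,\\
u(t,x)=\phi(t,x), & g(t)\le x\le h(t),\ -\tau\le t\le0.
\end{array}
\right.\tag{$P$}
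\end{equation}
Here $d,\mu,\tau>0$, the function $u$ is extended by zero outside $(g(t),h(t))$, and
\[
{\bf(H)}\qquad
\left\{
\begin{array}{l}
f\in C^{1+\nu}([0,\infty))\text{ for some }\nu\in(0,1),\quad f(0)=0,\quad f'(0)>d;\\
f(s)=ds\text{ has exactly one positive root }u^*;\\
\text{on }(0,u^*],\ f(s)\text{ is nondecreasing and }f(s)/s\text{ is nonincreasing}.
\end{array}
\right.
\]
For $-\tau\le t\le0$ it is assumed that $[g(t),h(t)]\subset[g(0),h(0)]$, and that $\phi$ is of class $C^{1,2}$, vanishes at $g(t)$ and $h(t)$, and satisfies $0<\phi\le u^*$ in between. Then \eqref{p} has a unique global classical solution \cite[Theorem 1.1]{SF}: $g,h\in C^1([0,\infty))$, and $u$ is continuous, and of class $C^{1,2}$ up to the free boundaries for $t>0$. We do not reprove this, and our arguments apply to any such solution. It has $g'\le0\le h'$, so $g$ and $h$ have limits $g_\infty\ge-\infty$ and $h_\infty\le\infty$.

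We give new proofs of the three theorems of \cite{SF} on the dynamics of \eqref{p}. The third is the main one.

\begin{thm}[Spreading-vanishing dichotomy]\label{thm:dich}
Assume {\bf(H)}. Each solution of \eqref{p} has one of two behaviors.
\begin{itemize}
\item[(i)] Spreading: $(g_\infty,h_\infty)=\R$, and $u(t,\cdot)\to u^*$ locally uniformly as $t\to\infty$.
\item[(ii)] Vanishing: $h_\infty-g_\infty\le\pi/\sqrt{f'(0)-d}$, and $u(t,\cdot)\to0$ uniformly.
\end{itemize}
\end{thm}

A \emph{semi-wave} is a pair $(c,q)$, with $c>0$ and $q\in C(\R)\cap C^2([0,\infty))$, such that
\begin{equation}\label{sw}
\left\{
\begin{array}{l}
q''-cq'-dq+f(q(z-c\tau))=0\ \text{ and }\ 0<q\le u^*\quad\text{for }z>0,\\
q=0\ \text{ for }z\le0,\qquad \mu q_+'(0)=c,\qquad q(\infty)=u^*.
\end{array}
\right.
\end{equation}
The bound $q\le u^*$ is also in force in \cite[Section 3]{SF}. It is automatic if $f(s)<ds$ for $s>u^*$, since at a maximum $M>u^*$ the equation would give $dM\le\max_{[0,M]}f<dM$.

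\begin{thm}[Semi-wave]\label{thm:sw}
Assume {\bf(H)}. For each $\tau\ge0$ there is exactly one semi-wave $(c^*,q_{c^*})$. Its speed $c^*$ is strictly decreasing in $\tau$.
\end{thm}

\begin{thm}[Spreading profile]\label{thm:main}
Assume {\bf(H)}. For each spreading solution of \eqref{p} there are $H_1,G_1\in\R$ such that, as $t\to\infty$,
\begin{gather*}
h(t)-c^*t\to H_1,\quad h'(t)\to c^*,\qquad g(t)+c^*t\to G_1,\quad g'(t)\to-c^*,\\
\|u(t,\cdot)-q_{c^*}(c^*t+H_1-\cdot)\|_{L^\infty([0,h(t)])}\to0,\\
\|u(t,\cdot)-q_{c^*}(c^*t-G_1+\cdot)\|_{L^\infty([g(t),0])}\to0.
\end{gather*}
\end{thm}

In \cite{SF} the semi-wave is obtained by solving a half-line problem for every speed below a critical one, which requires following complex roots of a characteristic equation as $\tau$ varies. Convergence is then derived from an exponential estimate behind the fronts, five sub- and supersolutions, and a classification of limiting entire solutions that draws on \cite{DMZ2}. That argument uses $f'(u^*)<d$, which does not follow from {\bf(H)}, as $f(s)=ds(1+(1-s)^3)$ shows.

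The closest other results that we know concern equations without delay. Liang and Zhou \cite{LZ} showed that bounded transition semi-waves are semi-waves. Du, Ma and Wang \cite{DMW} bound the position of the front, identify the limit along a special sequence of times, and finish with a refined barrier; see also \cite{DM} for the Stefan condition and \cite{LLW} for a cooperative system. The papers \cite{DMW,DM} allow time-periodic reactions that are not of KPP type, and assume a nondegenerate stable state.

We follow the same outline as \cite{DMW}, and shorten it in three ways.
\begin{enumerate}
\item Once $c$ is given, \eqref{sw} is an initial value problem, so we shoot in $c$.
\item Proposition \ref{prop:rigid} identifies a solution from a one-sided bound on its front, with no assumption on its limit far behind the front. It also gives the uniqueness and monotonicity in Theorem \ref{thm:sw}.
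\item One compactly supported subsolution (Lemma \ref{lem:sub}) gives the lower bound for the front, the estimate behind it, and the convergence of $h(t)-c^*t$.
\end{enumerate}
In (2) and (3) we multiply the semi-wave by a factor that is monotone in $t$ at each fixed $x$. By {\bf(H)} the delayed term then has the favorable sign and can be dropped. Nothing is linearized at $u^*$, so the case $f'(u^*)=d$ is included. The only outside tools are maximum principles and estimates for linear equations \cite{PW,LSU}.

Several devices are borrowed. Solving a delayed wave equation step by step from a sharp edge, with the speed as parameter, was done by Xu, Ji, Mei and Yin \cite{XJMY1,XJMY2} for degenerate diffusion. The exponentially relaxing shift in our subsolution is due to Fife and McLeod \cite{FM}. Factors depending on $t$ alone appear in \cite{DMZ,SF}, and exponential weights in space are classical in the stability theory of fronts \cite{Sat}. Section \ref{sec:pre} is standard material, cf.\ \cite{DuLin,DMZ2}, and Section \ref{sec:dich} uses the lower-limit method of Barles and Perthame \cite{BP}.

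Section \ref{sec:pre} collects the comparison and compactness tools. Sections \ref{sec:sw}, \ref{sec:dich} and \ref{sec:prof} prove Theorems \ref{thm:sw}, \ref{thm:dich} and \ref{thm:main}, respectively. Section \ref{sec:dich} is not needed for the main theorem.

\section{Comparison principle and compactness}\label{sec:pre}

Replacing $u$, $f$, $\mu$ by $u/u^*$, $f(u^*\cdot)/u^*$, $\mu u^*$, we assume from now on that $u^*=1$. Write
\[
\cL v=v_t-v_{xx}+dv,\qquad \cN[v]=\cL v-f(v(t-\tau,x)),\qquad \omega=\sqrt{f'(0)-d}.
\]
Since $0\le f\le d$ on $[0,1]$, the strong maximum principle, applied on successive time intervals of length $\tau$, gives $0<u<1$ for $t>0$ and $g(t)<x<h(t)$. Hence $g'\le0\le h'$.

Only the values of $f$ on $[0,1]$ matter, so we redefine $f=0$ on $(-\infty,0]$ and $f=d$ on $[1,\infty)$. Then $f$ is Lipschitz and nondecreasing on $\R$, $f(s)>ds$ on $(0,1)$, and for $s\ge0$
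\begin{equation}\label{kpp}
f(\theta s)\ge\theta f(s)\ \text{ if }0\le\theta\le1,\qquad f(\theta s)\le\theta f(s)\ \text{ if }\theta\ge1.
\end{equation}

\subsection{Comparison principle}
In a region whose right boundary is a $C^1$ curve $x=k(t)$, we call $v$ \emph{regular} if $v$ is $C^{1,2}$ in the region and $v,v_x$ extend continuously to that curve. On the curve, $v_x$ denotes this extension. The first lemma is the strong maximum principle together with Hopf's lemma \cite[Chapter 3]{PW}, applied in the variables $(t,x-k(t))$.

\begin{lem}\label{lem:hopf}
Let $k\in C^1((-\infty,0])$ and $0<\ell\le\infty$. Let $W\ge0$ be regular, with $\cL W\ge0$, in $\{t\le0,\ k(t)-\ell<x<k(t)\}$. If $W=W_x=0$ at $(0,k(0))$, then $W\equiv0$ in this region.
\end{lem}

All our barriers are strict, so an elementary form of comparison suffices.

\begin{lem}\label{lem:comp}
For $i=1,2$, let $v_i\ge0$ be continuous on $[0,\infty)\times\R$, positive exactly in $\{g_i(t)<x<h_i(t)\}$, and regular there. Assume that $g_1$ is continuous, that $-\infty\le g_2<g_1<h_1$, and that for $t>\tau$
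\begin{itemize}
\item[(a)] $\cN[v_1]<\cN[v_2]$ wherever $v_1$ and $v_2$ are both positive;
\item[(b)] $h_1'+\mu(v_1)_x<h_2'+\mu(v_2)_x$ at $x=h_1(t)$ whenever $h_1(t)=h_2(t)$.
\end{itemize}
If $v_1<v_2$ on $[g_1(t),h_1(t)]$ for $0\le t\le\tau$, then $v_1\le v_2$ and $h_1<h_2$ for all $t\ge0$.
\end{lem}

\begin{proof}
It suffices to show that $v_1<v_2$ on $[g_1(t),h_1(t)]$ for all $t$. Otherwise there is a first time $t_0>\tau$ at which $v_1=v_2$ at some $x_0\in[g_1(t_0),h_1(t_0)]$. For $t\le t_0$ we have $v_1\le v_2$ on $\R$ and $h_1\le h_2$. If the common value is positive, then $\cL(v_2-v_1)\le0$ at $(t_0,x_0)$. As $f$ is nondecreasing, this contradicts (a). If it is zero, then $x_0=h_1(t_0)=h_2(t_0)$, because $x_0>g_2(t_0)$. At this point $h_1'\ge h_2'$ and $(v_1)_x\ge(v_2)_x$, which contradicts (b).
\end{proof}

\subsection{Compactness}
\begin{lem}\label{lem:cpt}
Let $(u,g,h)$ solve \eqref{p}, and put $\ell=h_\infty-g_\infty$. Every sequence $t_n\to\infty$ has a subsequence along which
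\begin{align*}
h(t_n+t)-h(t_n)&\to k(t)&&\text{in }C^1_{loc}(\R),\\
u(t_n+t,h(t_n)+x)&\to U(t,x)&&\text{locally uniformly in }\R\times(-\ell,\infty).
\end{align*}
The limit $U$ takes values in $[0,1]$, vanishes for $x\ge k(t)$, and is regular with $\cN[U]=0$ for $-\ell<x<k(t)$. Moreover $k'(t)=-\mu U_x(t,k(t))$.
\end{lem}

\begin{proof}
Since $u(1,\cdot)<1$ is $C^1$ on $[g(1),h(1)]$ and vanishes at $h(1)$, there is $M\ge\sqrt d$ with $u(1,x)\le1-e^{-M(h(1)-x)}$ on that interval. For $s>1$, the function $b(x)=1-e^{-M(h(s)-x)}$ satisfies $\cL b\ge d\ge\cL u$. As $h$ is nondecreasing, the maximum principle gives $u\le b$ for $1\le t\le s$, $g(t)\le x\le h(t)$. Comparing slopes at $(s,h(s))$, we get $0\le h'(s)\le\mu M$.

Thus $v(t,y)=u(t,h(t)+y)$ solves $v_t-v_{yy}-h'v_y=F$ with $h'$ and $F$ bounded, and $v(t,0)=0$. By the local $W^{1,2}_p$ estimates and the Sobolev embedding \cite{LSU}, for each $L<\ell$ the functions $v$ and $v_y$ are bounded and uniformly H\"older continuous on $[T_L,\infty)\times[-L,0]$, for some $T_L$. The same then holds for $h'=-\mu v_y(\cdot,0)$. The Arzel\`a--Ascoli theorem gives the limits and the boundary conditions (note that $k\equiv0$ if $\ell<\infty$). The equation $\cL U=f(U(t-\tau,x))$ holds in distributions, and hence classically, since its right side is locally H\"older continuous.
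\end{proof}

\section{Semi-waves}\label{sec:sw}

In this section $\tau\ge0$. We begin with existence.

\begin{prop}\label{prop:exist}
There is a semi-wave $(c,q)$ with $q'>0$ on $[0,\infty)$ and $q'(\infty)=0$.
\end{prop}

\begin{proof}
For $c>0$ let $q_c$ be the solution of
\[
q''=cq'+dq-f(q(z-c\tau))\ \ (z>0),\qquad q=0\ \ (z\le0),\qquad q_+'(0)=c/\mu.
\]
It is unique and global, by the method of steps if $\tau>0$ and because $f$ is Lipschitz if $\tau=0$. The function $v_c=\mu q_c/c$ has initial slope $1$ and solves the same equation with $f_c(s)=\frac\mu cf(\frac{cs}\mu)$ in place of $f$. Define $v_0$ likewise, using $f_0(s)=f'(0)\max\{s,0\}$. The $f_c$ have a common Lipschitz constant, and $f_c(s)$ is continuous in $(c,s)\in[0,\infty)\times\R$. By Gronwall's inequality, $c\mapsto v_c\in C^1([0,L])$ is continuous on $[0,\infty)$ for each $L$.

\smallskip
\emph{Step 1. Choice of $c$.} Consider the open sets
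\begin{align*}
A&=\{c>0:\ q_c'(z)<0\text{ for some }z>0\},\\
B&=\{c>0:\ q_c(z)>1\text{ and }q_c'>0\text{ on }[0,z],\text{ for some }z>0\}.
\end{align*}
They are disjoint: since $q_c''\ge cq_c'+d(q_c-1)$, the slope keeps increasing once $q_c>1$ and $q_c'>0$. On $[0,\pi/\omega]$ we have $v_0=\omega^{-1}\sin\omega z$, so $v_0'(\pi/\omega)=-1$, and $A$ contains all small $c$. If $c^2>\mu d$, then $q_c''\ge cq_c'-d>0$ as long as $q_c'\ge c/\mu$. So $q_c'\ge c/\mu$ for all $z\ge0$, and $c\in B$. Since $(0,\infty)$ is connected, there is a positive $c\notin A\cup B$. Put $q=q_c$; then $q'\ge0$.

\smallskip
\emph{Step 2. Strict monotonicity.} Suppose $q'$ has a first zero $z_0>0$. It is a minimum of $q'$, so $q''(z_0)=0$ and $dq(z_0)=f(q(z_0-c\tau))$. On $(0,z_0)$ the function $r=q(z_0)-q$ is positive and satisfies
\[
r''-cr'-dr=f(q(z-c\tau))-f(q(z_0-c\tau))\le0.
\]
As $r(z_0)=r'(z_0)=0$, this contradicts Hopf's lemma. Hence $q'>0$.

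\smallskip
\emph{Step 3. The limit.} Since $c\notin B$, the function $q$ increases to some $a\in(0,1]$. Integrating the equation with the factor $e^{-cz}$, and using that $q$ is bounded, we find
\[
q'(z)=\int_0^\infty e^{-cs}\big[f(q(z+s-c\tau))-dq(z+s)\big]\,ds\to\frac{f(a)-da}{c}\quad\text{as }z\to\infty.
\]
This limit is zero, again because $q$ is bounded. So $a=1$.
\end{proof}

If $(c,q)$ is a semi-wave, $\theta=\theta(t,x)$ and $z=\xi(t)-x>0$, the product rule gives
\begin{equation}\label{id}
\cL[\theta q(z)]=\theta f(q(z-c\tau))+(\theta_t-\theta_{xx})\,q(z)+\big[2\theta_x+(\xi'-c)\theta\big]q'(z).
\end{equation}
We use this identity with $\theta\ge1$ in the next proof, and with $\theta\le1$ in Section \ref{sec:prof}.

\begin{prop}[Rigidity]\label{prop:rigid}
Let $(c,q)$ be any semi-wave. Let $k\in C^1((-\infty,0])$, and let $U:(-\infty,0]\times\R\to[0,1]$ be continuous, zero for $x\ge k(t)$, and regular with $\cN[U]\le0$ for $x<k(t)$. Suppose that
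\[
k(t)\le ct\ \text{ for }t\le0,\qquad k(0)=0,\qquad -\mu U_x(0,0)\ge c.
\]
Then $k(t)=ct$ and $U(t,x)=q(ct-x)$ for all $t\le0$.
\end{prop}

\begin{proof}
\emph{Step 1. We show that $U\le q(ct-x)$.} Fix $\eps>0$ and put $z=ct-x+\eps$, so that $z\ge\eps$ in $D=\{t\le0,\ x\le k(t)\}$. Define
\[
\psi(z)=1+\int_\eps^z\frac{e^{cs/2}}{q(s)^2}\,ds,\qquad\text{so that}\qquad \psi''+\frac{2q'}{q}\psi'=\frac c2\psi'.
\]
On $[\eps,\infty)$ the function $q$ lies between two positive constants, so $\psi$ and $\psi'$ are both comparable to $e^{cz/2}$. Choose $\beta>0$ with $\beta\psi<\frac c2\psi'$ there.

Suppose that $U>q(z)$ somewhere in $D$. The function $(U/q(z)-1)\,e^{\beta t}/\psi(z)$ tends to zero at infinity in $D$. So it attains a maximum $\delta>0$ at some $(t_0,x_0)$, and $x_0<k(t_0)$. With
\[
\theta=1+\delta e^{-\beta t}\psi(z),
\]
we have $\theta q(z)-U\ge0$ in $D$, with equality at $(t_0,x_0)$.

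Since $\theta_t=\delta e^{-\beta t}(c\psi'-\beta\psi)>0$ for $z\ge\eps$, and $U=0$ outside $D$, we have $U(t-\tau,x)\le\theta(t,x)q(z-c\tau)$ in $D$. Thus $\cL U\le\theta f(q(z-c\tau))$ for $x<k(t)$, by \eqref{kpp}. Now \eqref{id} yields
\[
\cL[\theta q-U]\ge(\theta_t-\theta_{xx})q+2\theta_xq'=\delta e^{-\beta t}q\Big(\frac c2\psi'-\beta\psi\Big)>0.
\]
This is impossible at the zero minimum $(t_0,x_0)$. Hence $U\le q(z)$ in $D$, and we let $\eps\to0$.

\smallskip
\emph{Step 2. Equality.} The function $W=q(ct-x)-U$ is nonnegative, so $\cL W\ge0$ for $x<k(t)$ by the monotonicity of $f$. At the origin $W=0$, which forces $W_x\le0$, while $W_x=-c/\mu-U_x\ge0$ by hypothesis. Lemma \ref{lem:hopf} gives $W=0$ for $x\le k(t)$. In particular $q(ct-k(t))=0$, so $k(t)=ct$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sw}]
Existence is Proposition \ref{prop:exist}. Let $(c_1,q_1)$ and $(c_2,q_2)$ be semi-waves with $c_1\le c_2$. Proposition \ref{prop:rigid}, applied with $(c,q)=(c_1,q_1)$, $k=c_2t$ and $U=q_2(c_2t-x)$, shows that they coincide.

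Now let $(c_i,q_i)$ be the semi-waves for two delays $\tau_1<\tau_2$, and suppose that $c_1\le c_2$. The function $U=q_2(c_2t-x)$ is nondecreasing in $t$, so $\cL U=f(U(t-\tau_2,x))\le f(U(t-\tau_1,x))$ for $x<c_2t$. Proposition \ref{prop:rigid}, with delay $\tau_1$, shows that the two pairs equal one pair $(c,q)$. Subtracting their equations gives $f(q(z-c\tau_1))=f(q(z-c\tau_2))$ for $z>0$, which is false at $z=c\tau_2$.
\end{proof}

\section{Long time behavior}\label{sec:dich}

\begin{proof}[\bf Proof of Theorem \ref{thm:dich}]
\emph{Step 1. A bounded front forces decay.} If $h_\infty<\infty$, every limit in Lemma \ref{lem:cpt} has $k\equiv0$. Hence $U_x(0,0)=0$, and $U(0,\cdot)\equiv0$ by Lemma \ref{lem:hopf}. So $u(t,\cdot)\to0$ locally uniformly in $(g_\infty,\infty)$. The symmetric statement holds if $g_\infty>-\infty$. In particular, vanishing occurs if $h_\infty-g_\infty\le\pi/\omega$.

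\smallskip
\emph{Step 2. Persistence.} Assume from now on that $h_\infty-g_\infty>\pi/\omega$. Choose $\kappa\in(0,\omega)$, $T>0$ and an interval $I=[a,a+\pi/\kappa]\subset(g(T),h(T))$. Let $\varphi=\delta\sin\kappa(x-a)$ on $I$ and $\varphi=0$ elsewhere. For small $\delta>0$ we have $\cN[\varphi]=(\kappa^2+d)\varphi-f(\varphi)<0$ inside $I$, and $\varphi<u$ on $[T,T+\tau]\times I$. Lemma \ref{lem:comp}, in which (b) is void, gives $u\ge\varphi$ for $t\ge T$. By Step 1, $(g_\infty,h_\infty)=\R$.

\smallskip
\emph{Step 3. Convergence.} Let $v(x)=\liminf_{t\to\infty}u(t,x)$, so that $\varphi\le v\le1$. By interior estimates, the functions $u(t,\cdot)$ are locally equicontinuous for large $t$, and $v$ is continuous. Suppose that $\chi\in C^2$ and that $v-\chi$ has a local minimum at $x_0$. Choose $t_n\to\infty$ with $u(t_n,x_0)\to v(x_0)$. A subsequence of $u(t_n+t,x)$ converges to a classical solution $V\ge v$ of $\cN[V]=0$ on $\R^2$, and $V-\chi$ has a local minimum at $(0,x_0)$. Therefore
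\begin{equation}\label{visc}
\chi''(x_0)\le V_{xx}(0,x_0)=dv(x_0)-f(V(-\tau,x_0))\le dv(x_0)-f(v(x_0))\le0.
\end{equation}
It follows that $v$ is concave. Indeed, if $v$ dipped below its chord over $[x_1,x_2]$, we could take for $\chi$ that chord plus $\eta(x-x_1)(x-x_2)$, with $\eta>0$ small. Being bounded and concave on $\R$, $v$ is a constant in $(0,1]$. Taking $\chi=0$ in \eqref{visc} gives $f(v)=dv$, so $v=1$. As $u\le1$, equicontinuity yields $u(t,\cdot)\to1$ locally uniformly.
\end{proof}

\section{Asymptotic profiles}\label{sec:prof}

In this section $(u,g,h)$ is a spreading solution and $(c,q)=(c^*,q_{c^*})$. Recall that $q'>0$ on $[0,\infty)$ and $q'(\infty)=0$.

\subsection{A subsolution and the boundedness of $h(t)-c^*t$}
Put $\lambda=c/3$. For $\eps,\delta>0$ and $t\ge0$ define
\begin{gather*}
\underline h(t)=ct-2\eps+\eps e^{-\lambda^2t},\qquad
p(t,x)=\delta e^{2\lambda^2t-\lambda x}=\delta e^{-\lambda^2t}e^{\lambda(ct-x)},\\
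\underline u(t,x)=\max\{1-p(t,x),0\}\;q(\underline h(t)-x).
\end{gather*}
Then $\underline u>0$ exactly for $\underline g(t)<x<\underline h(t)$, where $\underline g(t)=2\lambda t+\lambda^{-1}\log\delta$. Let $K$ be the compact set $\{0\le t\le\tau,\ \underline g(t)\le x\le\underline h(t)\}$.

\begin{lem}\label{lem:sub}
Given $\eps>0$, the following holds for all small $\delta>0$. If $t_0>0$, $x_0\in\R$ and $u(t_0+t,x_0+x)>\underline u(t,x)$ on $K$, then for all $t\ge0$ and $x\in\R$
\[
u(t_0+t,x_0+x)\ge\underline u(t,x),\qquad h(t_0+t)>x_0+ct-2\eps.
\]
\end{lem}

\begin{proof}
Write $z=\underline h(t)-x$ and $\sigma=c-\underline h'=\eps\lambda^2e^{-\lambda^2t}$. Fix $Z>0$ such that $2q'<\lambda q$ on $[Z,\infty)$. For $z\le Z$ we have $p\le\delta e^{\lambda(Z+2\eps)}e^{-\lambda^2t}$. So for small $\delta$,
\begin{equation}\label{small}
p\le\tfrac12\quad\text{and}\quad4\lambda p\le\sigma\qquad\text{whenever }z\le Z.
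\end{equation}
In particular $\underline g<\underline h$.

Consider a point with $t>\tau$ and $\underline u>0$. Since $p_t>0$ and $\underline h'<c$, we have $\underline u(t-\tau,x)\ge(1-p)q(z-c\tau)$. Hence $f(\underline u(t-\tau,x))\ge(1-p)f(q(z-c\tau))$ by \eqref{kpp}, and \eqref{id} with $\theta=1-p$ gives
\[
\cN[\underline u]\le-\lambda^2pq+\big[2\lambda p-\sigma(1-p)\big]q'.
\]
The right side is negative: for $z\le Z$ by \eqref{small}, and for $z\ge Z$ because $2q'<\lambda q$. At $x=\underline h(t)$, \eqref{small} also gives
\[
\underline h'+\mu\underline u_x=c-\sigma-c(1-p)=3\lambda p-\sigma<0.
\]
Finally, $u(t_0,x_0+\underline g(0))>0$ by hypothesis, so $g(t_0+t)-x_0<\underline g(0)\le\underline g(t)$ for $t\ge0$. Lemma \ref{lem:comp} now applies.
\end{proof}

\begin{prop}\label{prop:bound}
The function $h(t)-ct$ is bounded on $[0,\infty)$. For each $\eta\in(0,1)$ there is $L>0$ such that $u(t,x)\ge1-\eta$ whenever $0\le x\le ct-L$.
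\end{prop}

\begin{proof}
Let $\bar h(t)=ct+C-e^{-t}$ and $\bar u=q(\bar h(t)-x)$. Since $\bar h'>c$, identity \eqref{id} with $\theta=1$ gives $\cN[\bar u]\ge e^{-t}q'>0$ for $x<\bar h(t)$. Also $\bar h'+\mu\bar u_x=e^{-t}>0$ at $x=\bar h(t)$. The maximum of $u$ over $1\le t\le1+\tau$ is less than $1$. So for large $C$, Lemma \ref{lem:comp} applies to $u(1+t,x)$ and $\bar u$, and gives $h(1+t)<ct+C$.

For the lower bounds take $\eps=1$ and fix $R>2$ with $q(R-2)>1-\eta$. Take $\delta$ as in Lemma \ref{lem:sub}, and so small that
\[
\underline u(s,cs-R)\ge(1-\delta e^{\lambda R})\,q(R-2)\ge1-\eta\qquad\text{for all }s\ge0.
\]
Since $\max_K\underline u<1$ and $u$ spreads, there is $T>0$ such that Lemma \ref{lem:sub} applies with $x_0=0$ and every $t_0\ge T$. The choice $t_0=T$ gives $h(T+t)>ct-2$. If $0\le x\le c(t-T)-R$, put $s=(x+R)/c$ and $t_0=t-s\ge T$. Then $u(t,x)\ge\underline u(s,cs-R)\ge1-\eta$.
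\end{proof}

\subsection{Convergence to the semi-wave}
We identify the solution at times when the front is furthest ahead, and then show that the front cannot fall back.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $H_1=\limsup_{t\to\infty}(h(t)-ct)$, which is finite by Proposition \ref{prop:bound}.

\smallskip
\emph{Step 1. Convergence along a sequence.} Let $t_n\to\infty$ be any sequence with $h(t_n)-ct_n\to H_1$. Pass to a subsequence with limit $(U,k)$ as in Lemma \ref{lem:cpt}. For all $t\in\R$,
\[
k(t)-ct=\lim_{n\to\infty}\big[h(t_n+t)-c(t_n+t)\big]-H_1\le0,
\]
with equality at $t=0$. Hence $-\mu U_x(0,0)=k'(0)=c$, and Proposition \ref{prop:rigid} gives $U=q(ct-x)$ for $t\le0$. Thus
\begin{equation}\label{seq}
h'(t_n)\to c,\qquad u(t_n+t,\,ct_n+H_1+x)\to q(ct-x),
\end{equation}
the latter locally uniformly in $(-\infty,0]\times\R$.

\smallskip
\emph{Step 2. Convergence of the front.} Fix $\eps>0$, and take $\delta$ as in Lemma \ref{lem:sub}. Put $s_n=t_n-\tau$. By \eqref{seq}, $u(s_n+t,cs_n+H_1+x)\to q(ct-x)$ uniformly on $K$. On this compact set $q(ct-x)>\underline u(t,x)$, because $x\le\underline h(t)<ct$. So for some large $n$, Lemma \ref{lem:sub} applies with $t_0=s_n$ and $x_0=cs_n+H_1$. It gives
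\[
h(t)-ct>H_1-2\eps\qquad\text{for all }t\ge s_n.
\]
As $\eps$ is arbitrary, $h(t)-ct\to H_1$.

\smallskip
\emph{Step 3. Convergence of the speed and the profile.} Now every sequence $t_n\to\infty$ is admissible in Step 1, and so has a subsequence satisfying \eqref{seq}. Therefore $h'(t)\to c$ and, for each large $L$,
\[
\sup_{ct-L\le x\le h(t)}|u(t,x)-q(ct+H_1-x)|\to0.
\]
Given $\eta\in(0,1)$, Proposition \ref{prop:bound} and $q(\infty)=1$ allow us to choose $L$ so that both $u(t,x)$ and $q(ct+H_1-x)$ lie in $[1-\eta,1]$ for $0\le x\le ct-L$. Hence the convergence is uniform on $[0,h(t)]$.

The statements about $g$ follow by applying this result to the reflected solution $(u(t,-x),-h,-g)$.
\end{proof}

\end{document}
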